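\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{main}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Prop]{Example}
\newtheorem{Remarks}[Prop]{Remarks}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\pre}{\preccurlyeq}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\emph{#1.---}~}{\hfill$\square$\par\medskip}

\begin{document}

\title{Bruhat-Tits buildings as spaces of maximal idempotents in analytic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The universal points of the Berkovich space of a semisimple group form an ordered monoid. We prove that its maximal idempotents are exactly the points of the completed Bruhat-Tits building, for every semisimple group over every complete, non-trivially valued non-Archimedean field. We deduce a description of the image of the R\'emy-Thuillier-Werner embedding which involves neither tori nor Chevalley models, and which corrects the earlier description in the presence of wild ramification.

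\smallskip
\noindent{\bf AMS classification:} 20E42, 51E24, 14L15, 14G22.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $G$ be a semisimple group over a non-Archimedean field $k$. In Bruhat-Tits theory (\cite{BT1}, \cite{BT2}), the group $G(k)$ acts on a Euclidean building $\B(G,k)$, which plays the part of the symmetric space of a real Lie group. A symmetric space is simply the set of maximal compact subgroups. This description breaks down for buildings: if $k$ is discretely valued, the maximal bounded subgroups of $G(k)$ account only for a discrete set of points.

Analytic geometry supplies the missing subgroups. The Berkovich space $G^\an$ is the space of multiplicative $k$-seminorms on $\OO(G)$. It is ordered by setting $y\pre z$ if $|f(y)|\le|f(z)|$ for all $f\in\OO(G)$, and the \emph{holomorphic envelope} of $z$ is $G(z)=\{y\,;\,y\pre z\}$. Extending work of Berkovich on split groups \cite[Chapter 5]{Ber}, R\'emy, Thuillier and Werner \cite{RTW1} defined an embedding $\vartheta:\B(G,k)\to G^\an$ such that $G(\vartheta(x))$ is the stabilizer of $x$ over all extensions of $k$. Their construction requires the building to be functorial in the field.

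In \cite[Theorem 1]{RTW2}, for $G$ split or $k$ discretely valued with perfect residue field, the same authors describe the image of $\vartheta$ by two conditions. The first is that $G(z)$ be an affinoid subgroup which comes from a Chevalley model after a field extension. The second is that $G(z)$ contain the maximal bounded subgroup of a maximal torus containing a maximal split torus. For groups split by a tamely ramified extension they give a version in terms of norms, in which the torus is still present \cite[\S4]{RTW2}. Thus apartments are part of the input. Moreover, the two conditions as stated are not always sufficient, as we show in Example \ref{ex}. The question treated here is the following: \emph{can the building be recovered from the order and the multiplication of $G^\an$ alone, with no assumption on $G$ or $k$?}

The universal points of $G^\an$, those which remain multiplicative under every extension of scalars, form a monoid for a product $*$ extending that of $G(k)$ \cite[5.2]{Ber}. By an \emph{idempotent} we mean a universal point $z$ with $z*z=z$. We write $o_S$ for the Gauss point of a split torus $S$.

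\begin{main}\label{A}
Let $G$ be any semisimple group over any non-Archimedean field $k$. There is a $G(k)$-equivariant homeomorphism $\sigma$ from the metric completion of $\B(G,k)$ onto the set of maximal idempotents of $G^\an$. Every idempotent is dominated by a maximal one. The apartment of a maximal split torus $S$ is the set of points $x$ such that $o_S\pre\sigma(x)$.
\end{main}

The valuation may be dense, the residue field imperfect and the group wildly ramified. In particular, $\vartheta$ need not be available. The comparison with $\vartheta$ is the object of a second theorem, whose hypotheses hold in both cases considered in \cite{RTW2}. A norm is called \emph{diagonalizable} if every finite-dimensional subspace has an orthogonal basis.

\begin{main}\label{Bthm}
Assume that the building of $G$ is functorial in the sense of \cite[1.3.4]{RTW1}, and that $G$ is quasi-split over a tamely ramified extension of $k$.
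\begin{itemize}
\item[(i)] For $x\in\B(G,k)$, the point $\vartheta(x)$ is the greatest point of $G^\an$ whose envelope is a subgroup containing $\sigma(x)$. Hence, if $\B(G,k)$ is complete (for instance if $k$ is discretely valued), the image of $\vartheta$ consists of the points which are maximal among those whose envelope is a subgroup containing a maximal idempotent.
\item[(ii)] If $G$ splits over a tamely ramified extension, then $\vartheta=\sigma$ on $\B(G,k)$. If moreover $\B(G,k)$ is complete, the image of $\vartheta$ is the set of maximal idempotents.
\item[(iii)] If $G$ is split, the image of $\vartheta$ is the set of maximal idempotents which are diagonalizable norms on $\OO(G)$.
\end{itemize}
\end{main}

Section \ref{s1} relates idempotents to bounded subgroups. In Section \ref{s2} we construct an extension $E/k$ which is large enough to realize all universal points, but along which norms still descend. Section \ref{s3} deals with the building over $E$. In Section \ref{s4} we prove that the fixed-point set of the automorphisms of $E/k$ is the completion of $\B(G,k)$, so that none of the extra fixed points caused by wild Galois extensions appear. The two theorems are proved in Sections \ref{s5} and \ref{s6}.

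The existence of $\B(G,k)$ over general complete fields is the subject of \cite{Rou}, \cite{MSV} and \cite{Str}. We make no claim of novelty for it, but we obtain it again along the way, because we need the building in a specific position inside larger ones. Descriptions of buildings by norms on fibre functors, for groups with a reductive integral model, are studied in \cite{Cor} and \cite{Zie}. Over algebraically closed fields, idempotents are the analytic counterpart of the generic types of stably dominated subgroups (\cite{HHM}, \cite{HR}), and the field $E$ is modelled on the saturated models used there.

\smallskip
Throughout, non-Archimedean fields are complete for a non-trivial absolute value, and extensions are isometric extensions of such fields. The valuation ring and residue field of $F$ are $F^\circ$ and $\widetilde F$. If $S$ is a split torus, $S^1(F)$ is the maximal bounded subgroup of $S(F)$. For an extension $L/k$, the set $G(z)(L)$ consists of the $g\in G(L)$ with $|f(g)|\le |f(z)|$ for all $f\in\OO(G)$. It is bounded, and we say that $G(z)$ is a \emph{subgroup} if $G(z)(L)$ is a subgroup of $G(L)$ for every $L$. Statements of \cite{RTW2} are quoted from the arXiv version.

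\section{Idempotent points}\label{s1}

Let $F$ be a non-Archimedean field and $\rho>1$. A family $(e_i)$ of non-zero vectors in a normed $F$-vector space is \emph{$\rho$-orthogonal} if $\|\sum c_ie_i\|\ge\rho^{-1}\max|c_i|\|e_i\|$ for all scalars $c_i$. Every finite-dimensional normed space has a $\rho$-orthogonal basis \cite[2.6.2/3]{BGR}, and tensor products preserve isometric inclusions \cite[Lemme 3.1]{Poi}. For such a family and vectors $w_i$ of a seminormed space, we therefore have
\begin{equation}\label{orth}
\rho^{-1}\max\|w_i\|\|e_i\|\le\Big\|\sum w_i\otimes e_i\Big\|\le\max\|w_i\|\|e_i\|.
\end{equation}

Let $X$ be an affine $F$-variety. A point $z\in X^\an$ is \emph{universal} if, for every extension $L/F$, the tensor seminorm defined by $z$ on $\OO(X)\otimes_FL$ is multiplicative. It is then a universal point $z_L$ of $X_L^\an$. Equivalently, the tensor norm on $\mathcal H(z)\otimes_FL$ is always multiplicative, where $\mathcal H(z)$ is the completed residue field. Rational points and Gauss points are universal.

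Now let $G$ be a semisimple $F$-group. The product $z*w$ of two universal points of $G^\an$ is the pull-back of $z\otimes w$ by the comultiplication. It is universal, increasing in each variable, and compatible with extension of scalars. By \eqref{orth}, the tensor seminorm of a given element of $\OO(X)\otimes_F L$ depends continuously on $z\in X^\an$ (see also \cite[\S3]{Poi}). Consequently, \emph{the universal points form a closed set, the map $z\mapsto z_L$ is continuous, and $*$ is continuous in each variable.}

\begin{Lemma}\label{group}
A universal point $z\in G^\an$ is an idempotent if and only if $G(z)$ is a subgroup. In particular, every idempotent dominates $1$.
\end{Lemma}

This is \cite[\S4]{RTW2}, except that the conditions on the unit and the inverse turn out to be automatic.

\begin{pf}
If $z*z=z$, then $G(z)(L)=\{g\in G(L)\,;\,g\pre z_L\}$ is bounded and stable under products. Let $g$ belong to it, let $f\in\OO(G)$, and let $W\ni f$ be a finite-dimensional subspace stable under right translations. The positive powers of $g$ are bounded, so its characteristic polynomial on $W\otimes L$ has coefficients in $L^\circ$. Its constant term is $\pm1$ because $G$ is semisimple. Thus $1$ and $g^{-1}$ act on $W\otimes L$ as $L^\circ$-linear combinations of positive powers of $g$. It follows that $|f(1)|$ and $|f(g^{-1})|$ are at most $|f(z)|$.

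Conversely, $z*z$ is the image of a product of two elements of $G(z)(L)$, where $L$ is the completed fraction field of $\mathcal H(z)\otimes\mathcal H(z)$. If $G(z)$ is a subgroup, we get $z*z\pre z=1*z\pre z*z$.
\end{pf}

\begin{Lemma}\label{eH}
Let $H$ be a bounded subgroup of $G(F)$ and let $\overline H$ be its closure in $G^\an$. The set $\{z\in\overline H\,;\,1\pre z\}$ has a greatest element $e(H)$, and $e(H)$ is an idempotent.
\end{Lemma}

\begin{pf}
The set $\overline H$ consists of universal points, and it is stable under $*$ by separate continuity. If $z$ and $w$ dominate $1$, then $z*w$ dominates both. The set under consideration is thus a bounded directed family of seminorms. It converges pointwise to its supremum $e$, which therefore belongs to it. So does $e*e$, and $e\pre e*e$ gives $e*e=e$.
\end{pf}

We will often use the following remark. If $\widetilde F$ is infinite, finitely many Laurent polynomials with coefficients in an extension of $F$ attain their Gauss norms simultaneously at some point whose coordinates are units of $F^\circ$. In particular, the Gauss point of the unit disc lies in the closure of $F^\circ$, and $o_S$ lies in the closure of $S^1(F)$.

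\section{A large extension of the ground field}\label{s2}

\begin{Prop}\label{E}
There is an extension $E/k$ with the following properties, where $\Gamma$ denotes the group of isometric $k$-automorphisms of $E$.
\begin{itemize}
\item[(E1)] We have $|E^\times|=\R_{>0}$, and $\widetilde E$ is separably closed.
\item[(E2)] If $f_1,\dots,f_m$ are polynomials in $n$ variables over an extension of $E$, the image of $(E^\circ)^n$ under $(|f_1|,\dots,|f_m|)$ is compact.
\item[(E3)] If $z$ is a universal point of $\mathbf A^{n,\an}_k$, then $z_E$ is a limit of points of $E^n$ lying over $z$.
\item[(E4)] If $W$ is a $k$-vector space, every $\Gamma$-invariant seminorm on $W\otimes_kE$ is the tensor seminorm defined by its restriction to $W$.
\item[(E5)] For $c\in E$, we have $\inf_{b\in k}|c-b|\le\sup_{\gamma\in\Gamma}|\gamma c-c|$. In particular, $E^\Gamma=k$.
\end{itemize}
\end{Prop}

\begin{pf}
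Given a field $F$, take a copy $L_{z,j}$ of $\mathcal H(z)$ for every $j\in\mathbf N$ and every universal point $z$ of an affine space over $F$. By universality, the tensor norm on $\bigotimes_F L_{z,j}$ is multiplicative. Let $F'$ be the completed fraction field of this ring, and let $F_m\subset F'$ be the subfield generated by the $L_{z,j}$ with $j<m$. Let $F^+$ be the completed maximal unramified extension of $F'$. Isometric automorphisms extend from $F$ to $F'$ and from $F'$ to $F^+$.

Set $E_0=k$ and $E_{\alpha+1}=E_\alpha^+$, and take the completed union at countable limit ordinals. Let $E$ be the union of the $E_\alpha$ over all countable ordinals. Every countable subset of $E$ lies in some $E_\alpha$, so $E$ is complete. Automorphisms of any field of the tower extend to $E$. Property (E1) holds because Gauss points of all radii are universal.

\smallskip
(E2) Let $(c_l)$ be a sequence in $(E^\circ)^n$ with $|f_i(c_l)|\to r_i$ for all $i$. For each $q\ge1$, write $f_i=\sum_jf_{ijq}e_{jq}$, where the constants $(e_{jq})_j$ are $(1+1/q)$-orthogonal over $E$ and the polynomials $f_{ijq}$ have coefficients in $E$. All the $c_l$ and $f_{ijq}$ are defined over some $E_\alpha$. A cluster point $z$ of $(c_l)$ in the analytic unit polydisc over $E_\alpha$ is universal, hence is the image of some $c\in(E_{\alpha+1}^\circ)^n$. Put $M_{iq}=\max_j|f_{ijq}(z)||e_{jq}|$. Both $r_i$ and $|f_i(c)|$ lie between $(1+1/q)^{-1}M_{iq}$ and $M_{iq}$ for all $q$, so they are equal.

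\smallskip
(E3) Take $F=k$ and let $c_j\in L_{z,j}^n$ be the tautological point. A polynomial $f$ with coefficients in $F_m$ satisfies $|f(c_j)|=|f(z_{F'})|$ for $j\ge m$. By density, $c_j$ tends to $z_{F'}$ over $F'$. By continuity of extension of scalars, it tends to $z_E$ over $E$.

\smallskip
(E4) We may assume that $W$ is finite-dimensional. By transfinite induction and density, it suffices to prove the same assertion for the extensions $F'/F$ and $F^+/F'$. An invariant seminorm is at most the tensor seminorm defined by its restriction, and it is enough to prove the opposite inequality on a dense set of vectors $v=\sum_{i=1}^nw_i\otimes c_i$. Suppose that automorphisms $\gamma_1,\dots,\gamma_n$ of the extension satisfy
$$|\det(\gamma_jc_i)|\ge\delta\prod|c_i|>0.$$
Solving the equations $\gamma_jv=\sum_iw_i\otimes\gamma_jc_i$ by Cramer's rule gives $\|w_i\||c_i|\le\delta^{-1}\|v\|$. So we need $\delta$ arbitrarily close to $1$.

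For $F^+/F'$, take for $(c_i)$ an integral basis of a finite unramified Galois extension; then $\delta=1$. For $F'/F$, take $v\in W\otimes F_m$, and for $(c_i)$ a $\rho$-orthogonal basis of the $F$-span of its coordinates. Let the $\gamma_j$ be induced by permutations of $\mathbf N$ sending $\{0,\dots,m-1\}$ to pairwise disjoint sets. The determinant is then the element $\sum_\pi\pm c_{\pi(1)}\otimes\dots\otimes c_{\pi(n)}$ of $F_m^{\otimes n}$. By \eqref{orth}, we can take $\delta=\rho^{-n}$.

\smallskip
(E5) Let $d$ be the infimum and $r$ the supremum. The seminorm $\|(a,b)\|=\max(|a+bc|,r|b|)$ on $E^2$ is $\Gamma$-invariant. The inequality $\|(a,b)\|\ge d|b|$ holds on $k^2$, hence on $E^2$ by (E4). Evaluating at $(-c,1)$ gives $r\ge d$.
\end{pf}

From now on we fix $E$ and $\Gamma$, as well as an algebraically closed and spherically complete extension $K$ of $E$. Since $E^\Gamma=k$, a $\Gamma$-stable closed subscheme of the base change to $E$ of a $k$-variety is defined over $k$.

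\section{The building over the large field}\label{s3}

Let $F/k$ be an extension and let $S$ be a maximal split torus of $G_F$, with centralizer $Z$ and normalizer $N$. Put $V=X_*(S)\otimes\R$ and define $\nu:Z(F)\to V$ by $\langle\chi,\nu(z)\rangle=\log|\chi(z)|$ for all $F$-characters $\chi$ of $Z$. For a root $a$ and $u\ne1$ in $U_a(F)$, there are unique $u',u''\in U_{-a}(F)$ such that $m(u)=u'uu''$ lies in $N(F)$. One has $m(u')=m(u)$. The torus $S$ acts on $U_a$ through $a$, and the resulting action of $\mathbf G_m$ extends to an action $(t,u)\mapsto t\cdot u$ of the monoid $\mathbf A^1$.

We say that $G$ \emph{has a building over $F$} if this root datum has a valuation \cite[6.2.1]{BT1} for which $Z(F)$ acts on the apartment through $\nu$. The building is then canonical, since the valuation can be read off from the reflections $m(u)$. We normalize its metric by the form $\sum\alpha(v)^2$, summed over the absolute roots. We use the following standard properties \cite[6.4.9, 7.1, 7.3, 7.4, 7.6]{BT1}. A \emph{point at infinity} is the class of a half-line in an apartment.

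\begin{itemize}
\item[(B1)] The building is a CAT(0) space. Any two objects, each of which is a point, the germ of a sector at its vertex, or a point at infinity, lie in a common apartment. Any apartment is mapped onto any other by an element of $G(F)$ fixing their intersection.
\item[(B2)] An element $u\neq1$ of $U_a(F)$ fixes exactly a half-space $\{a\ge\mathrm{const}\}$ of the apartment of $S$. The elements $u'$ and $u''$ fix the opposite half-space, and $m(u)$ is the reflection in the common wall. A product $\prod u_a$ over pairwise non-proportional positive roots fixes a point of the apartment only if each factor does.
\item[(B3)] For a split torus $S_0$, let $Y(S_0)$ be the union of the apartments of the maximal split tori containing $S_0$. Any two of its points lie in one such apartment. If $U$ is the unipotent radical of a parabolic subgroup with Levi factor $Z_G(S_0)$, the building is $U(F)\cdot Y(S_0)$.
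\end{itemize}

In a complete CAT(0) space, a group of isometries with a bounded orbit has a fixed point in every non-empty stable closed convex subset \cite[II.2]{BH}. Also, a chain of non-empty bounded closed convex subsets has a common point, because the projections of a base point form a Cauchy net.

The next lemma is a simple variant of the descent results of \cite[\S9]{BT1}. Let $F'/F$ be an extension with $|F'^\times|=\R_{>0}$ over which $G$ has a building. Let $o\in Y(S)\subset\B(G,F')$ and put $A=S(F')\,o=o+V$. The group $U_a(F')$ is a product of root groups over $F'$, for roots restricting to $a$ or $2a$. By (B2), an element $u\ne1$ of $U_a(F)$ therefore fixes exactly a half-space $\{o+v\,;\,a(v)+\psi_a(u)\ge0\}$ of $A$. We call its boundary the \emph{wall} of $u$.

\begin{Lemma}\label{crit}
Assume that
\begin{itemize}
\item[(a)] the group $Z(F)$ stabilizes $A$ and acts on it through $\nu$;
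\item[(b)] for each root $a$ and each $u\ne1$ in $U_a(F)$, the element $m(u)$ fixes a point of the wall of $u$.
\end{itemize}
Then $G$ has a building over $F$, and it is equivariantly isometric to $G(F)\cdot A$, with $A$ as the apartment of $S$.
\end{Lemma}

\begin{pf}
Since $m(u)$ normalizes $S$ and fixes a point of $A$, it stabilizes $A$. It acts as the reflection in the wall of $u$. These elements and $Z(F)$ generate $N(F)$, which thus acts affinely on $A$ and permutes the half-spaces above.

Let us check that $(\psi_a)$ satisfies the axioms of \cite[6.2.1]{BT1}. The action of $N(F)$ gives (V0) and (V2). Axioms (V1) and (V4) are clear. Axiom (V5) holds because $m(u')=m(u)$, so that $u$ and $u'$ have the same wall. For (V3), let $u\in U_a(F)$ and $v\in U_b(F)$ be non-trivial. If $a$ and $b$ are linearly independent, the two walls meet. The commutator $[u,v]$ fixes a common point of them, and by (B2) so do its components in the groups $U_{pa+qb}$; this is the required inequality. If $b$ is a positive multiple of $a$, only the case $b=a$ matters. The commutator is then bimultiplicative with values in $U_{2a}$, and $\psi_{2a}([u,v])\ge\psi_a(u)+\psi_a(v)$ follows from (V3) over $F'$, applied to the components of $u$ and $v$.

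By the definition of the building as a quotient of $G(F)\times A$ \cite[7.4.1]{BT1}, the map $(g,x)\mapsto gx$ factors through $\B(G,F)$. The induced map is isometric on apartments, hence isometric by (B1).
\end{pf}

The building $\B(G,K)$ of the split group $G_K$ is complete \cite[7.5]{BT1}, and $G(K)$ acts transitively on it. The stabilizer of a point $y$ is $\mathcal G_y(K^\circ)$ for a Chevalley model $\mathcal G_y$. Choose a closed immersion $\mathcal G_y\subset\mathrm{SL}_n$ over $K^\circ$, and let $\|g\|_y$ be the largest absolute value of an entry of $g$. By the Cartan decomposition, there is $C>0$ such that
\begin{equation}\label{cartan}
C^{-1}d(y,gy)\le\log\|g\|_y\le C\,d(y,gy).
\end{equation}
In particular, a subset of $G(K)$ is bounded if and only if it moves $y$ by a bounded amount.

\begin{Lemma}\label{fix}
\begin{itemize}
\item[(i)] A Zariski dense subgroup $H$ of $G(K)$ has a bounded fixed-point set in $\B(G,K)$.
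\item[(ii)] If $S_0$ is a split torus of $G_E$, the fixed-point set of $S_0^1(E)$ in $\B(G,K)$ is $Y(S_0)$. The same holds in $\B(G,E)$, once this building is equivariantly embedded in $\B(G,K)$.
\end{itemize}
\end{Lemma}

\begin{pf}
(i) Let $W$ be an irreducible representation of $G_K$ with finite kernel. By Burnside's theorem, $H$ contains a basis of $\mathrm{End}(W)$. If $H$ fixes $gy$, conjugation by $g^{-1}$ sends this basis into the bounded group $\mathcal G_y(K^\circ)$. As $G_K\to\mathrm{SL}(\mathrm{End}(W))$ is finite, these elements $g$ form a bounded set.

(ii) The group $S_0^1(E)$ fixes $Y(S_0)$. Write a fixed point as $uy$, with $u$ and $y\in Y(S_0)$ as in (B3). We may choose $U$ contracted by a cocharacter $\lambda$ of $S_0$. The entries of $u^{-1}\lambda(t)u\lambda(t)^{-1}$ in $\mathcal G_y\subset \mathrm{SL}_n$ are polynomials in $t$ which are bounded by $1$ on the units of $E^\circ$. Their coefficients are thus in $K^\circ$. Setting $t=0$ shows that $u$ fixes $y$.
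\end{pf}

\begin{Prop}\label{BE}
The group $G$ has a building over $E$. It is complete, and it embeds isometrically and $G(E)$-equivariantly in $\B(G,K)$.
\end{Prop}

\begin{pf}
We use the notation above with $F=E$. The group $Z/S$ is anisotropic, so $(Z/S)(E)$ is bounded by the theorem of Bruhat, Tits and Rousseau \cite{Pra}. Hence $\ker\nu$ is bounded and fixes a point of $\B(G,K)$. The stabilizer $H_0$ of that point in $G(E)$ is open, thus Zariski dense. By Lemma \ref{fix} (i), any chain of bounded subgroups of $G(E)$ containing $H_0$ has a common fixed point. Zorn's lemma gives a maximal bounded subgroup $H\supset H_0$.

For each point $y\in\B(G,K)$ fixed by $H$, we have $H=G(E)\cap\mathcal G_y(K^\circ)$. Let $\widetilde H_y$ be the Zariski closure of the image of $H$ in the special fibre of $\mathcal G_y$. Choose a fixed point $o$ for which $\dim\widetilde H_o$ is minimal. Write $\mathcal G=\mathcal G_o$ and $\widetilde H=\widetilde H_o$, and denote reductions by a tilde.

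\smallskip
\emph{Step 1: the identity component $\widetilde H^0$ is reductive.} Let $R$ be its unipotent radical. By the Borel-Tits theorem \cite{BoT}, there is a parabolic subgroup of $\widetilde{\mathcal G}$ which contains the normalizer of $R$, hence $\widetilde H$, and whose unipotent radical contains $R$. It is defined by the reduction of a cocharacter $\lambda$ of $\mathcal G$. We may assume that $\lambda(t)=\mathrm{diag}(t^{n_i})$ in $\mathrm{SL}_n$. Then $|h_{ij}|<1$ for $h\in H$ and $n_i<n_j$.

The group $H$ is bounded, and it is defined by closed conditions on the absolute values of finitely many polynomials over $K$. By (E2), $\sup_H|h_{ij}|$ is attained, so it is $<1$ when $n_i<n_j$. For $|t|<1$ close to $1$, the matrices $\lambda(t)h\lambda(t)^{-1}=(t^{n_i-n_j}h_{ij})$ are therefore integral for all $h\in H$, and they reduce to the block diagonal part of $\widetilde h$. So $H$ fixes $y=\lambda(t)^{-1}o$, and $\widetilde H_y$ is isomorphic to the image of $\widetilde H$ in the Levi quotient. By minimality, $R$ is trivial.

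\smallskip
Since $S^1(E)\subset H$, Lemma \ref{fix} (ii) gives $o\in Y(S)$. Thus $S$ extends to a subtorus $\mathcal S$ of $\mathcal G$, and $\widetilde{\mathcal S}\subset\widetilde H$ because $\widetilde E$ is infinite. Let $\mathcal Z$ be the centralizer of $\mathcal S$. Let $\mathcal U_a$ and $\mathcal U^\pm$ be the smooth subgroups of $\mathcal G$ extending $U_a$ and the unipotent radicals of two opposite parabolic subgroups with Levi factor $Z$.

\smallskip
\emph{Step 2: $\widetilde{\mathcal S}$ is a maximal torus of $\widetilde H$.} Let $p$ be the characteristic exponent of $\widetilde E$. By (E1), the Galois group of a finite Galois extension of $E$ is a $p$-group, and it acts trivially on the residue field. Let $T$ be an anisotropic $E$-torus, let $s\in T(E)$, and let $\chi$ be a character over the splitting field. The sum of the conjugates of $\chi$ is zero, so the product of the conjugates of $\chi(s)$ is $1$. Hence $\chi(s)$ is a unit whose residue class has $p$-power order, that is, $|\chi(s)-1|<1$.

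Let $m\in(Z/S)(E)$. The semisimple part of $m$, raised to a power of $p$ if necessary, is $E$-rational, so it lies in a maximal $E$-torus of $Z/S$. This torus is anisotropic. All eigenvalues of $m$ in any representation are therefore congruent to $1$.

Now let $h\in H$ reduce into the open subscheme $\Omega=\mathcal U^-\mathcal Z\,\mathcal U^+$ of $\mathcal G$. Its middle component lies in $\mathcal Z(K^\circ)\cap Z(E)$, so the middle component of $\widetilde h$ is unipotent modulo $\widetilde{\mathcal S}$. By density, the same holds on all of $\widetilde H\cap\widetilde\Omega$. Thus $(\widetilde H\cap\widetilde{\mathcal Z})/\widetilde{\mathcal S}$ is unipotent, which proves the claim.

\smallskip
\emph{Step 3: Lemma \ref{crit} applies to $K/E$ and $o$.} Condition (a) holds because $Z(E)=S(E)\ker\nu$ and $\ker\nu\subset H$. For (b), we may assume that $a$ is non-divisible and, after conjugating by $S(E)$, that the wall of $u$ contains $o$. This means that $u\in H$ and $\widetilde u\ne1$.

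The reduced group $J=\widetilde H\cap\widetilde{\mathcal U}_a$ is normalized by $\widetilde{\mathcal S}$. It is connected, being contracted by a cocharacter of $\widetilde{\mathcal S}$. By Steps 1 and 2 and \cite[14.4]{Bor}, it is a product of root groups of $\widetilde H^0$, for roots in $\{a,2a\}$. The root system of $\widetilde H^0$ is reduced, so $J$ is a single root group. The Bruhat decomposition in rank one then gives $\widetilde u=v_1nv_2$, where $v_1,v_2\in\widetilde{\mathcal U}_{-a}$ and $n$ normalizes $\widetilde{\mathcal S}$ and sends $a$ to $-a$.

Consider the opposite parabolic subgroups $\mathcal P^\pm=\mathcal Z\,\mathcal U_{\pm a}$ of the Levi subgroup of $\mathcal G$ attached to $a$. We have just seen that $u\mathcal P^-u^{-1}$ is opposite to $\mathcal P^-$ on the special fibre. Opposition is an open condition, so this holds over $K^\circ$. Hence the unique element of $U_{-a}(K)$ which conjugates $u\mathcal P^-u^{-1}$ to $\mathcal P^+$ is integral \cite[XXVI, 4.3]{SGA3}. That element is $u'$. The same argument for $u^{-1}$ shows that $u''$ is integral. So $m(u)$ fixes $o$.

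\smallskip
\emph{Step 4: completeness.} By (E1), we have $\B(G,E)=G(E)\,o$. Suppose that $g_lo\to ho$, with $g_l\in G(E)$ and $h\in G(K)$. By \eqref{cartan}, the sequence $(g_l)$ is bounded and $\|h^{-1}g_l\|_o\to1$. By (E2), there is $g\in G(E)$ with $\|h^{-1}g\|_o=1$, so that $ho=go$. Thus $\B(G,E)$ is closed in $\B(G,K)$.
\end{pf}

We write $\B=\B(G,E)$. For $x\in\B$, let $H_x$ be its stabilizer in $G(E)$. This is a bounded subgroup, and Lemma \ref{eH} provides an idempotent $e_x=e(H_x)$ of $G_E^\an$.

\begin{Lemma}\label{sep}
\begin{itemize}
\item[(i)] If $x$ lies in the apartment of $S$, then $e_x$ dominates $o_S$ and every element of $U_a(E)\cap H_x$.
\item[(ii)] There is $c>0$ such that, for all $x,y\in\B$, some $g\in H_y\cap G(e_y)(E)$ satisfies $d(x,gx)\ge c\,d(x,y)$.
\item[(iii)] The group $G(e_y)(E)$ fixes $y$ and no other point of $\B$.
\end{itemize}
\end{Lemma}

\begin{pf}
(i) The point $o_S$ lies in the closure of $S^1(E)\subset H_x$ and dominates $1$. If $u\in U_a(E)$ fixes $x$, the morphism $t\mapsto t\cdot u$ sends $E^\circ$ into $H_x$. The image of the Gauss point lies in $\overline{H_x}$ and dominates both $1$ and $u$.

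(ii) Take an apartment containing $x$ and $y$. The Weyl group fixes no non-zero vector, so one of its reflections, centred at $y$, moves $x$ by at least $c\,d(x,y)$, where $c$ depends only on $G_E$. By (E1), this reflection is induced by some $m(u)=u'uu''$ whose three factors fix $y$. We conclude by (i) and Lemma \ref{group}.

(iii) This bounded group has a fixed point, which must be $y$ by (ii).
\end{pf}

\section{Fixed points in the building}\label{s4}

The group $\Gamma$ acts isometrically on $\B$ by transport of structure. For $x\in\B$, the union of the groups $H_{\gamma x}=\gamma(H_x)$ is bounded, because $\Gamma$ preserves the absolute values of the functions in $\OO(G)$. This union thus moves $x$ by a bounded amount, and Lemma \ref{sep} (ii) shows that $\Gamma x$ is bounded. Hence
$$\X=\B^\Gamma$$
is a non-empty closed convex subset of $\B$. To identify it, we must produce parabolic $k$-subgroups. We will find them by Hensel's lemma in a form of a polydisc, in the spirit of the triviality of tame forms of open polydiscs \cite{Duc}. Let $\Delta(r)=\{t\in E^n\,;\,\max|t_i|\le r\}$.

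\begin{Lemma}\label{disc}
Let $w$ lie in the apartment of a maximal split torus $S'$ of $G_E$, and let $U$ be the unipotent radical of a parabolic subgroup containing $S'$. For each $\rho>1$ there is an isomorphism of varieties $\phi:\mathbf A^n_E\to U$ such that $\phi(0)=1$, the torus $S'$ acts on each coordinate through a root of $U$, and
$$\phi(\Delta(1))\subset U(E)\cap H_w\subset\phi(\Delta(\rho)).$$
\end{Lemma}

\begin{pf}
By (B2), it suffices to treat $U_a$ for a non-divisible root $a$. Over $K$, this group has Chevalley coordinates $c_\alpha$ adapted to $w$, where $\alpha$ restricts to $j_\alpha a$ with $j_\alpha\in\{1,2\}$. Put $|u|=\max|c_\alpha(u)|^{1/j_\alpha}$. Then $|t\cdot u|=|t||u|$, and $u$ fixes $w$ if and only if $|u|\le1$. Hence $|uv|\le\max(|u|,|v|)$. It follows that $|\cdot|^2$ is a norm on the vector space $U_{2a}(E)$, and that the infimum of $|\cdot|$ over cosets is a norm on the vector space $U_a(E)/U_{2a}(E)$.

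Choose a $\rho$-orthogonal basis $(z_j)$ of the first space with $|z_j|=1$. Choose elements $u_i$ with $|u_i|=1$ whose classes have norm at least $\rho^{-1}$ and form a $\rho$-orthogonal basis of the second. Then
$$\phi(t,t')=\prod_i(t_i\cdot u_i)\cdot\sum_jt'_jz_j$$
is an equivariant isomorphism, and $|\phi|\le1$ on $\Delta(1)$. Conversely, $|\phi(t,t')|\le1$ implies successively $|t_i|\le\rho^2$, $|\sum t'_jz_j|\le\rho^2$ and $|t'_j|\le\rho^5$. It remains to replace $\rho$ by $\rho^{1/5}$.
\end{pf}

\begin{Lemma}\label{line}
Let $\ell$ be a line in an apartment of $\B$, with ends $\eta$ and $\xi$, and let $U$ be the unipotent radical of the stabilizer of $\eta$. Let $w\in\ell$ and $\xi'\in G(E)\xi$. Then $(\eta,w]\cup[w,\xi')$ is a geodesic line if and only if $\xi'=u\xi$ with $u\in U(E)\cap H_w$.
\end{Lemma}

\begin{pf}
If $u$ exists, the union is $u\ell$. Conversely, suppose that the union is a geodesic line $\ell'$. Then $\eta$ and $\xi'$ are opposite in an apartment containing both, so their stabilizers are opposite and $\xi'=u\xi$ for a unique $u\in U(E)$. Parametrize $\ell$ and $\ell'$ by arc length from $w$. Since $u$ fixes a half-line of $\ell$ ending at $\eta$, the convex function $d(u\ell(s),\ell'(s))$ vanishes for $s\ll0$. It is bounded, hence identically zero. So $uw=w$.
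\end{pf}

\begin{Prop}\label{ray}
Let $x\ne y$ be points of $\X$, and let $\xi$ be the end of a half-line from $x$ through $y$ in an apartment. For every $w\in[x,y)$, there is a $\Gamma$-fixed point $\xi'\in G(E)\xi$ such that $w\in[x,\xi')$.
\end{Prop}

\begin{pf}
Let $S'$ be the torus of the apartment. Write $y=x+\mu$ and $x_s=x+s\mu$. Let $\ell$ be the line formed by the $x_s$, with ends $\eta$ and $\xi$. Let $P$ be the stabilizer of $\xi$, let $U$ be as in Lemma \ref{line}, and put $U_s=U(E)\cap H_{x_s}$. Local geodesics in $\B$ are geodesics, so that lemma gives, for $0<s\le1$,
$$D_s:=\{\xi'\in G(E)\xi\,;\,x_s\in[x,\xi')\}=U_s\,\xi.$$
For $\gamma\in\Gamma$, (B1) provides $g_\gamma\in G(E)$ fixing $[x,y]$ and such that $g_\gamma\ell=\gamma\ell$. Hence $G(E)\xi$ and all the $D_s$ are $\Gamma$-stable. The variety of conjugates of $P$ therefore comes from a projective $k$-variety $X$, and $X(E)=G(E)\xi$ as $\Gamma$-sets. Fix $s\in(0,1)$. We must find a $\Gamma$-fixed point in $D_s$.

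\smallskip
\emph{Step 1: a norm defined over $k$.} Let $W$ be the space of sections of a large power of the anticanonical bundle of $X$, which is ample and $G$-linearized. Up to a scalar, $W_E=W\otimes_kE$ contains a unique non-zero $U$-invariant section $\tau$, and $\tau$ vanishes exactly outside the open cell $U\xi$. We regard $f\in W_E$ as the function $u\mapsto(f/\tau)(u\xi)$ on $U$. The weight spaces of $S'$ in $\OO(U)$ are finite-dimensional. For a large enough power, $W_E$ thus contains all the coordinate functions given by Lemma \ref{disc}, whatever $\rho$ is. Define a norm on $W_E$ by
$$\|f\|=\sup_{D_s}|f/\tau|.$$

We claim that it is $\Gamma$-invariant. The sections $\gamma\tau$ and $g_\gamma\tau$ are proportional, since both are invariant under $\gamma(U)$. The element $g_\gamma$ preserves $D_s$. So, for $u\in U_s$, we can write $g_\gamma^{-1}u=u_1q$ with $u_1\in U_s$ and $q\in P(E)\cap H_{x_s}$. The value of $g_\gamma\tau/\tau$ at $u\xi$ is the value at $q$ of a character of $P$. It has absolute value $1$, because $q$ lies in a bounded subgroup. Hence $|\gamma\tau/\tau|$ is a constant $c_\gamma$ on $D_s$, and $\|\gamma f\|=c_\gamma\|f\|$. Taking $f\ne0$ in $W$ gives $c_\gamma=1$, as claimed. By (E4) and \eqref{orth}, a $\rho$-orthogonal basis of $W$ remains $\rho$-orthogonal in $W_E$.

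\smallskip
\emph{Step 2: coordinates.} Let $\rho>1$. Use Lemma \ref{disc} at the point $x_s$ to identify $U\xi$ with $\mathbf A^n_E$, so that $\xi=0$. Below, $o(1)$ denotes quantities which tend to $0$ as $\rho\to1$. Let $0<\kappa_1\le\kappa_2$ be the extreme values of $-a(\mu)$ on the roots $a$ of $U$. Conjugating by an element of $S'(E)$ which sends $x_s$ to $x_{s'}$, we get for $s\le s'\le1$
\begin{equation}\label{nest}
\Delta\big(e^{-(s'-s)\kappa_2}\big)\subset D_{s'}\subset\Delta\big(\rho\,e^{-(s'-s)\kappa_1}\big).
\end{equation}
In particular, $D_1\subset\Delta(\rho\theta)$, where $\theta=e^{-(1-s)\kappa_1}<1$ does not depend on $\rho$. Moreover, the coefficients of a polynomial $f\in W_E$ are bounded by $\|f\|$, and the functions $t_0=1,t_1,\dots,t_n$ have norm at most $\rho$.

Let $j(f)\in E^{n+1}$ be the vector of constant and linear coefficients of $f$. Expand $t_i=\sum_lc_{il}w_l$ in a $\rho$-orthogonal basis $(w_l)$ of $W$, and put $\beta_l=\|w_l\|$. Then $|c_{il}|\beta_l\le\rho^2$. The $j(t_i)$ form the standard basis of $E^{n+1}$. By the Cauchy-Binet formula, there are $n+1$ basis vectors, say $w_0,\dots,w_n$, such that
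\begin{equation}\label{det}
|\det(j(w_0),\dots,j(w_n))|\ge\rho^{-2n-2}\beta_0\cdots\beta_n.
\end{equation}
Expanding along the constant terms and renumbering, we may assume that $|w_0(0)|\ge\rho^{-2n-2}\beta_0$.

\smallskip
\emph{Step 3: equations over $k$.} For $\rho$ close to $1$ and $t\in\Delta(\rho\theta)$, we have $|w_i(t)-w_i(0)|\le\rho\theta\beta_i$, and hence $|w_0(t)|=|w_0(0)|$. Put $c_i=w_i(0)/w_0(0)$. The function $w_i/w_0$ is defined over $k$, so $\gamma c_i$ is its value at the point $\gamma\xi\in D_1$. Therefore
$$|\gamma c_i-c_i|\le(\theta+o(1))\,\beta_i/\beta_0\qquad\text{uniformly in }\gamma\in\Gamma.$$
By (E5), there is $b_i\in k$ with $|c_i-b_i|\le(\theta+o(1))\beta_i/\beta_0$. Set $f_i=w_i-b_iw_0\in W$ for $1\le i\le n$. Then
$$\|f_i\|\le(1+o(1))\beta_i,\qquad|f_i(0)|\le(\theta+o(1))\beta_i.$$
Replacing $w_1,\dots,w_n$ by $f_1,\dots,f_n$ does not change the determinant in \eqref{det}. In its expansion along the constant terms, the terms involving the $f_i(0)$ have absolute value at most $(\theta+o(1))\beta_0\cdots\beta_n$. The remaining term must dominate, so
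$$\big|\det(\partial f_i/\partial t_l)(0)\big|\ge(1-o(1))\,\beta_1\cdots\beta_n.$$

Recall Hensel's lemma: if a system $f$ of $n$ polynomials in $n$ variables over $E^\circ$ has Jacobian determinant $J$ at $0$ and $\max|f_i(0)|<|J|^2$, then it has a unique zero with $\max|t_i|<|J|$, and this zero satisfies $\max|t_i|\le\max|f_i(0)|/|J|$. After rescaling the $f_i$, we find that they have exactly one common zero in a polydisc of radius $1-o(1)$, and that it lies in $\Delta(\theta+o(1))$.

Fix $s'\in(s,1)$ with $e^{-(s'-s)\kappa_2}>\theta$. By \eqref{nest}, for $\rho$ close enough to $1$, the sections $f_i$ have exactly one common zero in $D_{s'}\subset D_s$. They are defined over $k$ and $D_{s'}$ is $\Gamma$-stable, so this zero is fixed by $\Gamma$.
\end{pf}

\begin{Prop}\label{desc}
The group $G$ has a building over $k$, and its completion is equivariantly isometric to $\X$. The apartment of a maximal split torus $S$ of $G$ is $\X\cap Y(S)$.
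\end{Prop}

\begin{pf}
We use the notation of Section \ref{s3} with $F=k$, and we put $r=\dim S$.

\smallskip
\emph{Step 1: a $\Gamma$-fixed point at infinity $\xi$ is $G(k)$-conjugate to a direction in $V$.} Its stabilizer is $\Gamma$-stable, hence is a parabolic $k$-subgroup. After conjugation by $G(k)$, it has a Levi $k$-subgroup $M\supset Z$. The point $\xi$ is the direction of a unique unit vector $\mu\in X_*(C)\otimes\R$, where $C$ is the maximal split central torus of $M_E$. This vector is $\Gamma$-invariant, so it is a real combination of $\Gamma$-invariant cocharacters of $C$. These are defined over $k$ and centralize $S$, so they take values in $S$.

\smallskip
\emph{Step 2: every apartment of $\B$ meets $\X$ in a convex set of dimension at most $r$.} Let $x\ne y$ lie in the intersection. By Proposition \ref{ray} and Step 1, the direction of $y-x$ is $G(E)$-conjugate to a direction in $V$. So $y-x$ lies in a fixed finite union of subspaces of dimension $r$, permuted by the Weyl group.

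\smallskip
\emph{Step 3: the apartment.} By Lemma \ref{fix} (ii), the set $Y(S)\subset\B$ is closed, convex and $\Gamma$-stable. So $A=\X\cap Y(S)$ is non-empty. It is stable under $S(E)$, because $s^{-1}\gamma(s)\in S^1(E)$ for $s\in S(E)$. By (B3) and Step 2, it is a single orbit $o+V$. The group $N(k)$ stabilizes $A$. For $z\in Z(k)$, write $zo=so$ with $s\in S(E)$. Then $z$ acts on $A$ as $s$ does, and $|\chi(z)|=|\chi(s)|$ for every character $\chi$ of $Z$, since $s^{-1}z\in H_o$. This is condition (a) of Lemma \ref{crit}.

\smallskip
\emph{Step 4: condition} (b). Let $u\ne1$ be in $U_a(k)$ and let $x_0$ be a point of its wall. Choose a closed Weyl chamber of $V$ on which $a\le0$ and which has a face of codimension one in $\ker a$. Its translate with vertex $x_0$ lies in a closed sector of $\B$ with the same vertex. Let $Q$ be the intersection of this translate with a small ball centred at $x_0$. By (B1), the sets $Q$ and $uQ$ lie in a common apartment of $\B$. Both are contained in $\X$, so by Step 2 they lie in a common affine subspace of dimension $r$.

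The isometry $u:Q\to uQ$ fixes a face of codimension one and is not the identity. It is therefore the reflection in this face. Let $x$ be an interior point of the face, and let $\eta$ and $\xi$ be the directions of $-a^\vee$ and $a^\vee$. The half-lines $[x,\eta)$ and $[x,u\eta)$ leave $x$ in opposite directions, so they form a geodesic line. Applying $u^{-1}$, the same is true of $[x,\eta)$ and $[x,u^{-1}\eta)$.

Now $m(u)=u'uu''$ exchanges $\eta$ and $\xi$, while $u'$ and $u''$ lie in the unipotent radical of the stabilizer of $\eta$. Hence $u\eta=u'^{-1}\xi$ and $u^{-1}\eta=u''\xi$. This unipotent radical acts freely on the orbit of $\xi$, so Lemma \ref{line} shows that $u'$ and $u''$ fix $x$. Thus $m(u)$ fixes $x$. By Lemma \ref{crit}, we get $\B(G,k)=G(k)\cdot A\subset\X$.

\smallskip
\emph{Step 5: density.} Let $x\in A$ and $y\in\X$ be distinct, and let $w\in[x,y)$. By Proposition \ref{ray} and Step 1, $w$ lies on $[x,\xi')$ for some point at infinity $\xi'$ of $\B(G,k)$. This half-line is contained in $\B(G,k)$ by (B1). So $y$ lies in the closure of $\B(G,k)$.
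\end{pf}

\section{Maximal idempotents}\label{s5}

Note first that \emph{every $\Gamma$-invariant idempotent $e$ of $G_E^\an$ is of the form $z_E$, for a unique idempotent $z$ of $G^\an$.} Indeed, by (E4), $e$ is the tensor seminorm defined by its restriction $z$ to $\OO(G)$. Any extension of $k$ embeds in an extension of $E$, so $z$ is universal. Finally, $(z*z)_E=e*e=z_E$.

For $x\in\X$, the group $H_x$ is $\Gamma$-stable, so $e_x$ is $\Gamma$-invariant. We define $\sigma(x)$ to be the idempotent of $G^\an$ such that
$$\sigma(x)_E=e_x.$$
The map $\sigma$ is $G(k)$-equivariant for the action on $G^\an$ by conjugation.

\begin{pf}[Proof of Theorem \ref{A}]
By Proposition \ref{desc}, the completion of $\B(G,k)$ is $\X$.

Let $z$ be an idempotent of $G^\an$. By Lemma \ref{group}, $G(z)(E)$ is a bounded $\Gamma$-stable subgroup. Its fixed-point set in $\B$ is non-empty, closed, convex and $\Gamma$-stable, so it contains a point $x\in\X$. By (E3), $z_E$ lies in the closure of $G(z)(E)\subset H_x$. It also dominates $1$. Hence $z_E\pre e_x$, that is, $z\pre\sigma(x)$.

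If $\sigma(x)\pre\sigma(y)$, then $G(e_x)(E)\subset G(e_y)(E)$, and $x=y$ by Lemma \ref{sep} (iii). These two facts show that $\sigma$ is a bijection onto the set of maximal idempotents, and that every idempotent is dominated by a maximal one.

If $x\in\X\cap Y(S)$, then $o_S\pre\sigma(x)$ by Lemma \ref{sep} (i). Conversely, if $o_S\pre\sigma(x)$, then $S^1(E)$ is contained in $G(e_x)(E)$ and thus fixes $x$. So $x\in\X\cap Y(S)$, which is the apartment of $S$.

Let us prove that $\sigma$ is continuous. Let $f\in\OO(G)$ and $x,y\in\X$. Choose a maximal split torus $S'$ of $G_E$ whose apartment contains $x$ and $y$, and $s\in S'(E)$ with $y=sx$. Then $e_y=se_xs^{-1}$. Decompose $f=\sum f_\chi$ under conjugation by $S'$. As $\widetilde E$ is infinite, each $f_\chi$ is an $E^\circ$-linear combination of conjugates of $f$ under $S'^1(E)$. This group preserves $e_x$, so $|f_\chi(e_x)|\le|f(e_x)|$. It follows that
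$$|f(\sigma(y))|\le e^{C_f\,d(x,y)}\,|f(\sigma(x))|,$$
where $C_f$ depends only on the weights of the representation of $G$ generated by $f$. Exchanging $x$ and $y$ gives continuity.

Finally, suppose that $\sigma(y)$ tends to $\sigma(x)$. Then $\sigma(y)_K$ tends to $\sigma(x)_K$. The function $\|\cdot\|_x$ extends to a continuous increasing function on $G_K^\an$. It equals $1$ at $\sigma(x)_K$, which is a limit of elements of $H_x$. By Lemma \ref{sep} (ii) and \eqref{cartan}, we have $c\,d(x,y)\le C\log\|\sigma(y)_K\|_x$. So $y$ tends to $x$.
\end{pf}

\begin{Remarks}
1. The completion cannot be omitted. For $\mathrm{SL}_2$ over $\mathbf C_p$, the building consists of the points of types 2 and 3 of the Berkovich line, and the points of type 4 give further maximal idempotents.

2. Theorem \ref{A} holds for a reductive group $G$, with the building of its adjoint group. One defines $H_x$ as the group of elements of $G(E)$ which fix $x$ and on which all characters have absolute value $1$. In Lemma \ref{group}, the constant term is still a unit, because $z*z=z$ forces $|\chi(z)|=1$ for every character $\chi$. The proof is otherwise unchanged.
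\end{Remarks}

\section{The image of the canonical embedding}\label{s6}

We now make the assumptions of Theorem \ref{Bthm}. For $x\in\B(G,k)$, the affinoid group $G_x=G(\vartheta(x))$ has as $L$-points the stabilizer of $x$ in $G(L)$, for every extension $L/k$. The point $\vartheta(x)$ is the projection of the corresponding point $\vartheta_L(x)$ of $G_L^\an$. If $G$ is split, $\vartheta(x)$ is a monomial norm on the big cell attached to any apartment containing $x$. For all this, see \cite[2.1, 2.4 and 2.6]{RTW1}.

The functorial map $\B(G,k)\to\B$ sends the apartment of $S$ affinely and $N(k)$-equivariantly into $\X\cap Y(S)$. There is only one such map, so the functorial embedding agrees with that of Proposition \ref{desc}. By (E1), every tamely ramified extension of $k$ embeds in $E$. In particular, $G_E$ is quasi-split.

\begin{pf}[Proof of Theorem \ref{Bthm}]
(i) Since $e_x\in\overline{H_x}$ and $H_x=G_x(E)$, we have $\sigma(x)\pre\vartheta(x)$. Let $z$ be a point such that $G(z)$ is a subgroup containing $\sigma(x)$. We must show that $z\in G_x$.

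Let $S'$ be a maximal split torus of $G_E$ whose apartment contains $x$. Its centralizer $T$ is a maximal torus. Let $E'/E$ be a finite Galois extension splitting $T$, and let $\mathbf A$ be the apartment of $T$ over $E'$, which we identify with its apartment over any extension of $E'$. The Galois-fixed part of $\mathbf A$ contains the apartment of $S'$ and has the same dimension, so it equals that apartment.

By Lemma \ref{sep} (i), $G(z)(E)$ contains $S'^1(E)$ and an open subgroup of each root group. It is thus Zariski dense, since the root groups generate the quasi-split group $G_E$. Let $L/E'$ be algebraically closed and spherically complete. By Lemma \ref{fix}, the fixed-point set $\Phi_L$ of the bounded group $G(z)(L)$ in $\B(G,L)$ is a non-empty compact convex subset of $\mathbf A$. It decreases as $L$ grows, and any two such fields embed in a third. So the intersection $\Phi$ of all the $\Phi_L$ is non-empty and convex.

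Twisting the embedding $E'\to L$ by an element of $\mathrm{Gal}(E'/E)$ replaces $\Phi_L$ by a Galois conjugate. Hence $\Phi$ is Galois-stable, and it contains a Galois-fixed point $y$. This point lies in $\B$ and is fixed by $G(e_x)(E)$, so $y=x$ by Lemma \ref{sep} (iii). Thus $G(z)(L)\subset G_x(L)$ for all $L$, and $z\in G_x$. The second assertion of (i) now follows from Theorem \ref{A}.

\smallskip
(ii) Here $G_E$ is split. For $x\in\X$, the point $\vartheta_E(x)$ is monomial, hence universal, and it is an idempotent by Lemma \ref{group}. It is $\Gamma$-invariant and dominates $e_x$. It therefore comes from an idempotent of $G^\an$ dominating $\sigma(x)$. By maximality, $\vartheta_E(x)=\sigma(x)_E$, which proves (ii).

\smallskip
(iii) A monomial norm is diagonalizable, and so is its restriction to any subspace \cite[2.4]{BGR}. Conversely, let $x\in\X$ be such that $\sigma(x)$ is diagonalizable. Let $T$ be a split maximal torus of $G$, let $B\supset T$ be a Borel subgroup, and let $U$ be the unipotent radical of the opposite one. Number the roots of $U$ by increasing height. Let $\epsilon_1,\dots,\epsilon_n$ be $k$-parametrizations of the root groups, let $t_1,\dots,t_n$ be the resulting coordinates on $U$, and put $U^{(i)}=\{t_1=\dots=t_{i-1}=0\}$.

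Write $x=ux_0$, with $u\in U(E)$ and $x_0$ in the apartment of $T$, which is contained in $\B(G,k)$. Suppose that $u\in U^{(i)}(E)$. We show that, after replacing $x$ by a translate under $U(k)$, we can take $u\in U^{(i+1)}(E)$. By induction, this will give $x\in\B(G,k)$.

Let $\pi:UB\to U$ be the projection. We have $\sigma(x)_E=u\,\vartheta_E(x_0)\,u^{-1}$. Moreover $u^{-1}\in H_{x_0}B(E)$ by the Iwasawa decomposition, and $\vartheta_E(x_0)$ is invariant under right translation by $H_{x_0}$. So $\pi(\sigma(x)_E)$ is the left translate by $u$ of the Gauss point of the polydisc $U_E^\an\cap G_{x_0}=\{|t_j|\le r_j\}$. Put $c=t_i(u)$ and $f=t_i\circ\pi\in k(G)$. Since $t_i(uv)=c+t_i(v)$ for $v\in U$, we obtain
$$|(f-b)(\sigma(x)_E)|=\max(|c-b|,r_i)\qquad(b\in E).$$
Invariance under $\Gamma$ gives $|\gamma c-c|\le r_i$ for all $\gamma$. By (E5), the distance from $f$ to the line of constants $k$ is therefore $r_i$. After clearing a denominator, we see that the plane $k+kf$ has an orthogonal basis, so this distance is attained \cite[2.4]{BGR}. There is thus $b\in k$ with $|c-b|\le r_i$. Then $\epsilon_i(b-c)$ fixes $x_0$, and
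$$\epsilon_i(-b)\,x=\epsilon_i(-b)\,u\,\epsilon_i(b-c)\,x_0\in U^{(i+1)}(E)\,x_0,$$
as required.
\end{pf}

In the description of the image in (i), maximality of $z$ can be replaced by the first condition of \cite{RTW2}. Indeed, if $G(z)\subset G_x$ is potentially of Chevalley type, then over a large field both groups are stabilizers of special points, so they coincide. The second condition of \cite{RTW2} is then replaced by the requirement that $G(z)$ contain a maximal idempotent. The following example shows that some change is necessary. It reuses the Galois-fixed point of \cite[\S2]{RTW2}.

\begin{Example}\label{ex}
Let $k=\mathbf Q_2$ and $G=\mathrm{SL}_1(D)$, where $D$ is the quaternion division algebra. The maximal split torus is trivial and $\B(G,k)$ is a single point $x$. Embed $k(\sqrt2)$ in $D$ and let $T$ be the corresponding maximal torus. Let $k'/k$ be the unramified quadratic extension and put $k''=k'(\sqrt2)$. We can identify $G_{k'}$ with $\mathrm{SL}_2$ so that $T$ fixes the points $\pm\sqrt2$ of the projective line.

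The group $\mathrm{Gal}(k''/k)$ acts on the apartment of $T_{k''}$ through a reflection. Its fixed point $y$ is the maximal point of the disc with centre $\sqrt2$ and radius $|2\sqrt2|=2^{-3/2}$. By Galois descent, the affinoid stabilizer of $y$ is $G(z)\otimes_kk''$ for a point $z\in G^\an$. The group $G(z)$ is potentially of Chevalley type. It meets $T^\an$ in the maximal affinoid subgroup, since $y$ lies in the apartment of $T_{k''}$. So $z$ satisfies both conditions of \cite[Theorem 1]{RTW2}.

However, the distance from $\sqrt2$ to $k'$ is $2^{-1/2}$, so $y\notin\B(G,k')$. Hence $y\ne x$ and $z\ne\vartheta(x)$. The proof in \cite{RTW2} uses that the Galois-fixed part of the apartment of $T$ lies in $\B(G,k)$. This is true for suitable tori, and for all the tori allowed there when $G$ is quasi-split, but it fails for this one.
\end{Example}

\end{document}
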